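\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem,hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand*{\C}{\mathbb C}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Q}{\mathbb Q}
\newcommand*{\R}{\mathbb R}
\newcommand*{\T}{\mathbb T}
\newcommand*{\F}{\mathbb F}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Cst}{\mathrm C^*}
\newcommand*{\Cred}{\mathrm C^*_{\mathrm r}}
\newcommand*{\Cont}{\mathrm C}
\newcommand*{\Contc}{\mathrm C_{\mathrm c}}
\newcommand*{\Conv}{\mathcal C}
\newcommand*{\Lim}{\mathcal X}
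\newcommand*{\Id}{\mathrm{Id}}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\title{Reconstruction of non-Hausdorff groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that a non-Hausdorff effective étale groupoid is not
  determined by its reduced \(\Cst\)-algebra together with the diagonal
  subalgebra.  We construct continuum many pairwise inequivalent
  minimal, effective, amenable, ample groupoids with the same simple
  \(\Cst\)-algebra, the same rational Steinberg algebra and the same
  diagonal.  Finite self-similar groups already give arbitrarily large
  finite families of this kind, whose members have different homology.

  We also find conditions on the isotropy groups under which Renault's
  reconstruction theorem survives.  Among abelian groups, the locally
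  cyclic ones are exactly those that never obstruct it.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

An étale groupoid~\(G\) gives a \(\Cst\)-algebra \(\Cred(G)\) with a
distinguished commutative subalgebra, the diagonal \(\Cont_0(G^0)\).
If~\(G\) is Hausdorff and effective, then we can get~\(G\) back from
this pair.  Does the pair still determine~\(G\) without the Hausdorff
assumption?

The recipe in the Hausdorff case is due to Kumjian~\cite{Kumjian} and
Renault~\cite{Renault}.  Each normaliser of the diagonal induces a
partial homeomorphism of~\(G^0\), and~\(G\) is the groupoid of germs of
these maps.  This theorem is the basis for many rigidity results, such
as those in~\cite{Matsumoto-Matui}.  It has been extended to Hausdorff
groupoids that are not effective~\cite{CRST} and to Steinberg algebras
\cite{ABHS,Steinberg}.  But many natural groupoids of germs, for
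instance those of foliations and of self-similar groups, are
non-Hausdorff.

Exel~\cite{Exel} found that Renault's recipe may go wrong for them.
There may be normalisers that are not supported on bisections, and
these may contribute germs that do not belong to~\(G\).  This does not
exclude a better recipe.  Adjoining the new germs enlarges an isotropy
group and its group algebra, so it does not by itself give a second
groupoid with the same reduced \(\Cst\)-algebra.  Exel and
Pitts~\cite{Exel-Pitts} characterise the pairs formed by an essential
twisted groupoid \(\Cst\)-algebra and its diagonal.  Steinberg
\cite[Appendix]{Steinberg} proves a reconstruction theorem in which one
of the two groupoids may be non-Hausdorff.  Bice and
Clark~\cite{Bice-Clark} recover non-Hausdorff groupoids if a suitable
semigroup of functions supported on bisections is given.  As far as we
know, the question above has remained open.

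We show that the answer is negative, even for very well-behaved
groupoids.  There are continuum many minimal, effective, amenable,
ample groupoids that are pairwise inequivalent and have the same
\(\Cst\)-algebra with the same diagonal (Theorem~\ref{the:continuum}).
Their rational Steinberg algebras coincide as well.  The
\(\Cst\)-algebra is simple, so the full, reduced and essential algebras
are all equal.  Thus the failure has nothing to do with singular
functions, and it cannot be cured by changing the completion.

The mechanism is elementary.  Let a finite abelian group~\(\Gamma\) act
on a Cantor set with a fixed point~\(o\), such that the orbits
near~\(o\) have non-trivial stabilisers.  The algebra only sees the
group algebra \(\C[\Gamma]\) and its permutation representations on
these orbits.  Each of them involves only a subgroup of the dual
group~\(\widehat\Gamma\).  So a bijection of~\(\widehat\Gamma\) that is
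additive on each of these subgroups is invisible to the algebra, even if
it is not additive on~\(\widehat\Gamma\).  This allows us to change the
groupoid and keep the algebra.

The groupoids that we build in this way come from finite self-similar
groups.  They are close relatives of the groupoids of the Grigorchuk and
Šunić groups~\cite{Sunic} and of the multispinal groups of Steinberg and
Szakács~\cite{Steinberg-Szakacs}, who also use representations of a
finite group to decide simplicity.  Using the exact sequence of Miller
and Steinberg~\cite{Miller-Steinberg}, we show that our groupoids have
different second homology groups (Theorem~\ref{the:self-similar}).  So
groupoid homology is not an invariant of the pair.

Then we ask what is left of Renault's theorem.  The relevant data at
\(x\in G^0\) are the isotropy group and its \emph{limit subgroups},
which record the germs at~\(x\) that fix nearby generic points.  These
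subgroups come from the Hausdorff cover of \cite{Timmermann,BGHL}, and
Hume~\cite{Hume} uses their quasi-regular representations to study the
singular ideal.  We give a sufficient condition for reconstruction in
terms of the same representations (Theorem~\ref{the:reconstruction}).
It always holds for locally cyclic isotropy groups.  For any other
abelian group, there is a diagonal-preserving isomorphism that does not
cover a groupoid isomorphism (Theorem~\ref{the:sharp}).  We do not have
such a classification for non-abelian groups.

The article is organised as follows.

Section~\ref{sec:spinal} introduces groupoids with a single singular
orbit.  Its main result says when the isotropy group on this orbit may
be exchanged for another one without changing the algebra.

In Section~\ref{sec:same_algebra}, we apply this to vector spaces over
finite fields and take infinite products.  This gives our main
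counterexamples.

Section~\ref{sec:normalisers} describes normalisers through limit
subgroups and proves the positive results.  We also show that the
Steinberg \(^*\)-algebra over~\(\Z\) with its diagonal always determines
the groupoid.

Section~\ref{sec:torsion-free} shows that reconstruction already fails
for the isotropy group~\(\Z^2\).  In this example, the \(\Cst\)-algebras
are the same, although the Steinberg algebras tell the two groupoids
apart.  Then we finish the abelian case.

In Section~\ref{sec:example}, we write down a small counterexample, with
three letters and a group of order eight.

Appendix~\ref{sec:preliminaries} fixes our notation and collects the
standard facts that we use.  All groupoids in this article are étale and
second countable, with locally compact Hausdorff object space.

\section{Groupoids with one singular orbit}
\label{sec:spinal}

\begin{definition}
  \label{def:spinal}
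  A \emph{plain spinal datum} consists of a countable abelian
  group~\(\Gamma\) and finite, non-empty \(\Gamma\)-sets
  \(Y_1,Y_2,\dotsc\) such that each \(\gamma\neq1\) acts non-trivially
  on infinitely many~\(Y_n\).

  A \emph{self-similar spinal datum} consists of a finite abelian
  group~\(\Gamma\), an automorphism~\(\alpha\) of~\(\Gamma\) and a
  finite, non-empty \(\Gamma\)-set~\(Y\).  Here we let~\(Y_n\) be~\(Y\)
  with~\(\gamma\) acting through \(\alpha^{n-1}(\gamma)\), and we impose
  the same condition on the sets~\(Y_n\).
\end{definition}

Given a datum of either kind, let
\(X\defeq\prod_{n\ge1}(Y_n\sqcup\{\ast\})\).  This is a Cantor set.  Let
\(o\defeq\ast\ast\ast\dotsm\), and let \(Z_n\subseteq X\) be the set of
sequences whose first letter other than~\(\ast\) is in position~\(n\).
These compact open subsets form a partition of \(X\setminus\{o\}\).  The
group~\(\Gamma\) acts on~\(X\) by
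\[
\gamma(o)\defeq o,\qquad
\gamma(\ast^{n-1}yx)\defeq\ast^{n-1}(\gamma y)x
\quad\text{for }y\in Y_n.
\]
In the self-similar case, this means that
\(\gamma(\ast x)=\ast\,\alpha(\gamma)(x)\) and
\(\gamma(yx)=(\gamma y)x\).  So~\(\Gamma\) is a self-similar group.

Let~\(K\) be the groupoid of germs of the prefix replacements
\(vx\mapsto wx\).  In the plain case, we require the words \(v\)
and~\(w\) to have the same length, so that~\(K\) is the tail equivalence
relation.  In the self-similar case, we allow all words, so that~\(K\)
is a Cuntz groupoid.  The isotropy group \(\Lambda\defeq K_o^o\) is
trivial in the plain case.  In the self-similar case, it is infinite
cyclic, generated by the germ~\(t\) of \(x\mapsto\ast x\).  Let~\(O\) be
the \(K\)-orbit of~\(o\).

The \emph{groupoid of the datum} is the groupoid of germs~\(G\)
generated by \(K\) and~\(\Gamma\).  It is effective and ample, and it
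contains~\(K\) as an open subgroupoid.  It is minimal because~\(K\) is.
In the self-similar case, it is the groupoid of
Nekrashevych~\cite{Nekrashevych:Cstar}.

\begin{lemma}
  \label{lem:structure}
  Taking germs at~\(o\) embeds~\(\Gamma\) into~\(G_o^o\), and
  \(G_o^o=\Gamma\rtimes\Lambda\), with
  \(t^{-1}\gamma t=\alpha(\gamma)\) in the self-similar case.  The map
  \[
  K_o\times\Gamma\to G_o,\qquad (k,\gamma)\mapsto k\gamma,
  \]
  is bijective.  If \(x\notin O\), then \(G_x=K_x\).
\end{lemma}

\begin{proof}
  Each \(\gamma\neq1\) acts non-trivially on infinitely many~\(Z_n\), so
  its germ at~\(o\) is non-trivial.  The relation
  \(\gamma(\ast x)=\ast\,\alpha(\gamma)(x)\) gives
  \(t^{-1}\gamma t=\alpha(\gamma)\).  Since~\(\Gamma\) preserves~\(Z_n\)
  and~\(t^k\) maps~\(Z_n\) into~\(Z_{n+k}\) for large~\(n\), we have
  \(\Gamma\cap\Lambda=\{1\}\).  Hence the map in the statement is
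  injective.

  The germ of \(\gamma\in\Gamma\) at any point other than~\(o\) belongs
  to~\(K\).  This gives \(G_x=K_x\) for \(x\notin O\).  It also shows
  that~\(K_o\Gamma\) is stable under left multiplication by germs of
  elements of~\(\Gamma\).  Indeed, if \(k\in K_o\) has \(r(k)\neq o\),
  then \(\gamma k\in K_o\); and if \(k\in\Lambda\), then
  \(\gamma k=k(k^{-1}\gamma k)\).  Since~\(K_o\Gamma\) is stable
  under~\(K\) as well, it is all of~\(G_o\).
\end{proof}

If some \(\gamma\neq1\) has a fixed point in infinitely many~\(Y_n\),
then its germ at~\(o\) cannot be separated from the unit at~\(o\).
So~\(G\) is non-Hausdorff in this case.

\subsection{Exchanging the isotropy group}

Let \(\pi_n\colon\Cst(\Gamma)\to\Bound(\ell^2Y_n)\) be the permutation
representation.  Let
\(\kappa_n\colon\Bound(\ell^2Y_n)\to\Conv(K)\) be the
\(^*\)-homomorphism that maps the matrix unit~\(e_{y,y'}\) to the
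characteristic function of the set of germs of
\(\ast^{n-1}y'x\mapsto\ast^{n-1}yx\).  Let
\(\iota\colon\Cst(\Gamma)\to\Cred(G)\) be the \(^*\)-homomorphism that
maps~\(\gamma\) to the characteristic function of the set of all its
germs.  Then
\begin{equation}
  \label{eq:shell}
  \iota(a)1_{Z_n}=1_{Z_n}\iota(a)=\kappa_n(\pi_n(a))
  \qquad\text{for all }a\in\Cst(\Gamma).
\end{equation}
For a subring \(R\subseteq\C\), the Steinberg algebra \(A_R(G)\) is
generated by \(A_R(K)\) and \(\iota(\Gamma)\) (see
Appendix~\ref{sec:preliminaries}).  So \(\Cred(G)\) is generated by
\(\Conv(K)\) and \(\iota(\Gamma)\).

Now take a second datum of the same kind and with the same underlying
sets~\(Y_n\).  It has the same \(X\) and~\(K\).  We mark the other
objects that belong to it by a prime.

\begin{theorem}
  \label{the:exchange}
  Let \(\theta\colon\Cst(\Gamma)\to\Cst(\Gamma')\) be an isomorphism
  with \(\pi_n'\circ\theta=\pi_n\) for all~\(n\).  In the self-similar
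  case, assume also \(\theta\circ\alpha=\alpha'\circ\theta\).  Then
  there is an isomorphism \(\Phi\colon\Cred(G)\to\Cred(G')\) that is the
  identity on \(\Conv(K)\), hence on \(\Cont(X)\), and satisfies
  \(\Phi\circ\iota=\iota'\circ\theta\).

  If \(\theta(R[\Gamma])=R[\Gamma']\) for a subring \(R\subseteq\C\),
  then \(\Phi(A_R(G))=A_R(G')\).  If~\(\theta\) preserves the canonical
  traces, then \(\Phi(a)(x)=a(x)\) for all \(a\in\Cred(G)\), \(x\in X\).
\end{theorem}

\begin{proof}
  Let \(\mathcal H\defeq\bigoplus_{x\notin O}\ell^2K_x\).  By
  Lemma~\ref{lem:structure}, the regular representations of~\(G\) at the
  points outside~\(O\) and at~\(o\) act on \(\mathcal H\) and on
  \(\ell^2K_o\otimes\ell^2\Gamma\), respectively.  Together they form a
  faithful representation~\(\varrho\) of \(\Cred(G)\).  Let \(\mu\)
  and~\(\mu_o\) be the regular representations of~\(K\) on
  \(\mathcal H\) and \(\ell^2K_o\).  Then
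  \begin{equation}
    \label{eq:rho_K}
    \varrho(f)=\bigl(\mu(f),\mu_o(f)\otimes1\bigr)
    \qquad\text{for }f\in\Conv(K).
  \end{equation}
  For \(l\in\Lambda\), let~\(e_l\) be the projection onto
  \(\C\delta_l\subseteq\ell^2K_o\), and let~\(\alpha_l\) be the
  automorphism of \(\Cst(\Gamma)\) induced by
  \(\gamma\mapsto l^{-1}\gamma l\).  We claim that
  \begin{equation}
    \label{eq:rho_Gamma}
    \varrho(\iota(a))=\Bigl(\sum_n\mu(\kappa_n\pi_n(a)),\
    \sum_n\mu_o(\kappa_n\pi_n(a))\otimes1
    +\sum_{l\in\Lambda}e_l\otimes\alpha_l(a)\Bigr)
  \end{equation}
  for \(a\in\Cst(\Gamma)\).  The sums converge strongly because the
  summands live on orthogonal subspaces.  Both sides are
  \(^*\)-homomorphisms in~\(a\), so it suffices to take
  \(a=\gamma\in\Gamma\).  On arrows with range in~\(Z_n\), the claim
  follows from \eqref{eq:shell} and~\eqref{eq:rho_K}.  The remaining
  arrows are of the form~\(l\gamma_1\) with \(l\in\Lambda\),
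  \(\gamma_1\in\Gamma\), and
  \(\gamma l\gamma_1=l\alpha_l(\gamma)\gamma_1\).  This proves the
  claim.

  There are only finitely many different automorphisms~\(\alpha_l\).  So
  the last sum in~\eqref{eq:rho_Gamma} is a finite sum of elementary
  tensors.  Thus~\(\varrho\) embeds \(\Cred(G)\) into
  \[
  \Bound(\mathcal H)\oplus
  \bigl(\Bound(\ell^2K_o)\otimes_{\min}\Cst(\Gamma)\bigr),
  \]
  and similarly for~\(G'\).  The isomorphism
  \(\Theta\defeq\Id\oplus(\Id\otimes\theta)\) between these two algebras
  maps \(\varrho(f)\) to \(\varrho'(f)\) for \(f\in\Conv(K)\)
  by~\eqref{eq:rho_K}.  It maps \(\varrho(\iota(a))\) to
  \(\varrho'(\iota'(\theta(a)))\) by~\eqref{eq:rho_Gamma} and the
  assumptions on~\(\theta\).  These elements generate the two groupoid
  \(\Cst\)-algebras.  Hence~\(\Theta\) restricts to the desired
  isomorphism~\(\Phi\).  The statement about Steinberg algebras follows
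  from their generators in the same way.

  If \(x\notin O\), then \(a(x)\) is a matrix coefficient of the first
  component of~\(\varrho(a)\).  If \(x=r(k)\) with \(k\in K_o\), then we
  get \(a(x)\) from the second component by applying the tensor product
  of the vector state of~\(\delta_k\) and the canonical trace.  This
  gives the last statement.
\end{proof}

\subsection{Simplicity and amenability}

\begin{proposition}
  \label{pro:simple}
  Consider a self-similar spinal datum such that each character
  of~\(\Gamma\) occurs in some~\(\pi_n\).  Then \(\Cred(G)\) is a simple
  Cuntz--Krieger algebra, and~\(G\) is amenable.
\end{proposition}

\begin{proof}
  For a letter~\(b\), let \(s_b\in\Conv(K)\) be the isometry given by
  \(x\mapsto bx\).  Let \(s_\xi\defeq\sum_{y\in Y}\xi(y)s_y\) for
  \(\xi\in\ell^2Y\).  Then
  \[
  \iota(a)s_\ast=s_\ast\iota(\alpha(a)),\qquad
  \iota(a)s_\xi=s_{\pi_1(a)\xi}.
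  \]
  Let~\(B\) be an orthonormal basis of \(\ell^2Y\) consisting of joint
  eigenvectors for~\(\Gamma\), and let~\(\chi_\xi\) be the character of
  \(\xi\in B\).  For \(\psi\in\widehat\Gamma\), let
  \(q_\psi\in\Cred(G)\) be the image under~\(\iota\) of the
  corresponding minimal projection.  It is non-zero
  by~\eqref{eq:rho_Gamma}.  The partial isometries \(s_bq_\psi\) for
  \(b\in B\sqcup\{\ast\}\) and \(\psi\in\widehat\Gamma\) have source
  projections~\(q_\psi\), and their range projections add up to~\(1\).
  The range of \(s_\ast q_\psi\) lies under~\(q_{\psi\circ\alpha}\), and
  the range of \(s_\xi q_\psi\) lies under~\(q_{\chi_\xi}\).  So they
  form a Cuntz--Krieger family for the graph with vertex
  set~\(\widehat\Gamma\) and edges \(\psi\to\psi\circ\alpha\) and
  \(\psi\to\chi_\xi\).  This family generates \(\Cred(G)\).

  By assumption, each \(\alpha\)-orbit in~\(\widehat\Gamma\) contains
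  some~\(\chi_\xi\).  Hence the graph is strongly connected.  Each
  vertex emits at least two edges.  So the Cuntz--Krieger algebra of the
  graph is simple and nuclear~\cite{Cuntz-Krieger}, and it is isomorphic
  to its quotient \(\Cred(G)\).  Nuclearity implies amenability (see
  Appendix~\ref{sec:preliminaries}).
\end{proof}

\section{Different groupoids with the same algebra}
\label{sec:same_algebra}

\subsection{Finite self-similar groups}

Let~\(p\) be a prime and \(\omega\defeq\exp(2\pi\mathrm i/p)\).
Let~\(\Gamma\) be a vector space over~\(\F_p\) of finite dimension at
least~\(2\), and let \(V\defeq\Hom(\Gamma,\F_p)\).  We write~\([\gamma]\)
for the image of~\(\gamma\) in the group algebra.

Let \(\alpha,\alpha'\) be automorphisms of~\(\Gamma\).  Assume that
there is a bijection \(\varphi\colon V\to V\) with
\begin{equation}
  \label{eq:phi}
  \varphi(cf)=c\varphi(f),\qquad
  \varphi(f\circ\alpha)=\varphi(f)\circ\alpha'
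  \qquad\text{for all }c\in\F_p,\ f\in V.
\end{equation}
The point is that~\(\varphi\) need not be additive.  Choose
\(f_1,\dotsc,f_L\in V\) such that each element of~\(V\) is of the form
\(cf_i\circ\alpha^n\).  Let \(Y\defeq\{1,\dotsc,L\}\times\F_p\).
Let~\(\Gamma\) act on~\(Y\) in the two ways
\[
\gamma(i,b)\defeq(i,b+f_i(\gamma)),\qquad
\gamma(i,b)\defeq(i,b+\varphi(f_i)(\gamma)).
\]
We combine the first action with~\(\alpha\) and the second one
with~\(\alpha'\).

\begin{lemma}
  \label{lem:linear}
  This defines two self-similar spinal data that satisfy the assumption
  of Proposition~\textup{\ref{pro:simple}}.  Their groupoids \(G\)
  and~\(G'\) are non-Hausdorff.  There is an isomorphism
  \(\Phi\colon\Cred(G)\to\Cred(G')\) that is the identity on
  \(\Cont(X)\), satisfies \(\Phi(a)|_X=a|_X\) for all~\(a\), and maps
  \(A_R(G)\) onto \(A_R(G')\) for any subring \(R\subseteq\C\) with
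  \(1/p\in R\).
\end{lemma}

\begin{proof}
  The vectors \(\xi_{i,c}\defeq\sum_b\omega^{-cb}\delta_{(i,b)}\) form
  an orthogonal basis of \(\ell^2Y\).  For the first action,
  \(\xi_{i,c}\) is an eigenvector with character~\(\omega^{cf_i}\).  For
  the second one, it is an eigenvector with
  character~\(\omega^{\varphi(cf_i)}\).  By the choice of the~\(f_i\)
  and~\eqref{eq:phi}, each character occurs in some~\(\pi_n\) and in
  some~\(\pi_n'\).  These sequences of representations are periodic.  So
  the condition in Definition~\ref{def:spinal} holds as well.  Both
  groupoids are non-Hausdorff because \(f_1\) and~\(\varphi(f_1)\) are
  not injective.

  Let \(e_f\defeq\lvert\Gamma\rvert^{-1}\sum_\gamma
  \omega^{-f(\gamma)}[\gamma]\) for \(f\in V\) be the minimal
  projections of \(\C[\Gamma]\).  Define
  \(\theta(e_f)\defeq e_{\varphi(f)}\).  This automorphism preserves the
  canonical trace.  Our description of the eigenvectors gives
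  \(\pi_1'\circ\theta=\pi_1\).  Since
  \(\alpha(e_f)=e_{f\circ\alpha^{-1}}\), \eqref{eq:phi} gives
  \(\theta\circ\alpha=\alpha'\circ\theta\).  Hence
  \(\pi_n'\circ\theta=\pi_n\) for all~\(n\).  Finally,
  \begin{equation}
    \label{eq:theta}
    \theta([\gamma])=\frac1{\lvert\Gamma\rvert}\sum_{\gamma'\in\Gamma}
    \Bigl(\sum_{f\in V}\omega^{f(\gamma)-\varphi(f)(\gamma')}\Bigr)
    [\gamma'].
  \end{equation}
  The substitution \(f\mapsto cf\) shows that the inner sum does not
  change if we replace~\(\omega\) by~\(\omega^c\) for
  \(c\in\F_p^\times\).  So it is a rational integer.  The same applies
  to~\(\theta^{-1}\).  Thus \(\theta(R[\Gamma])=R[\Gamma]\), and
  Theorem~\ref{the:exchange} gives~\(\Phi\).
\end{proof}

It remains to find automorphisms that satisfy~\eqref{eq:phi} and are
very different as linear maps.  The number \(p^2+p+1\) is odd, bigger
than~\(3\) and not divisible by~\(9\).  So it has an odd prime factor
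\(q\neq3\).  Then~\(q\) does not divide \(p-1\), and~\(p\) has
order~\(3\) modulo~\(q\).  Let \(\zeta\in\F_{p^3}^\times\) have
order~\(q\).  Fix \(m\ge2\) and let \(\Gamma\defeq(\F_{p^3})^m\).  For
\(0\le j\le m/2\), let~\(\alpha_j\) be multiplication by~\(\zeta^{-1}\)
in the first~\(j\) coordinates and by~\(\zeta\) in the others.

The group \(\F_p^\times\times\Z/q\) acts on \(V\setminus\{0\}\) by
\((c,k)\cdot f\defeq cf\circ\alpha_j^k\).  This action is free because
the eigenvalues of~\(\alpha_j^k\) for \(k\neq0\) have order~\(q\) and so
do not lie in~\(\F_p\).  Any two free actions of a group on the same
finite set are isomorphic.  So there is a bijection~\(\varphi_j\) that
satisfies~\eqref{eq:phi} for \(\alpha=\alpha_0\) and
\(\alpha'=\alpha_j\); we take \(\varphi_0=\Id\).  Choose
\(f_1,\dotsc,f_L\) for~\(\alpha_0\), and let~\(G_{p,m,j}\) be the
groupoid for \(\alpha_j\) and \(\varphi_j(f_1),\dotsc,\varphi_j(f_L)\).

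\begin{theorem}
  \label{the:self-similar}
  Fix a prime~\(p\) and \(m\ge2\).  The groupoids~\(G_{p,m,j}\) for
  \(0\le j\le m/2\) are minimal, effective, amenable and ample, with the
  same object space~\(X\).  Their reduced \(\Cst\)-algebras are simple.
  They are isomorphic by isomorphisms that fix \(\Cont(X)\), commute
  with restriction to~\(X\), and identify the Steinberg algebras
  over \(\Z[1/p]\) and over~\(\Q\).  But the groupoids are pairwise
  inequivalent, and
  \[
  H_2(G_{p,m,j})\cong(\Z/p)^{3j(m-j)}.
  \]
\end{theorem}

\begin{proof}
  All but the last sentence follows from Lemma~\ref{lem:linear} and
  Proposition~\ref{pro:simple}.

  Let \(E\defeq\{\zeta,\zeta^p,\zeta^{p^2}\}\).  Since~\(p\) has odd
  order modulo~\(q\), the sets \(E\) and~\(E^{-1}\) are disjoint.
  The \(\F_p\)-linear map~\(\alpha_j\) is diagonalisable
  over~\(\F_{p^3}\).  Its eigenvalues are the elements of~\(E\) with
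  multiplicity \(m-j\) and those of~\(E^{-1}\) with multiplicity~\(j\).
  So~\(1\) is not an eigenvalue on~\(\Gamma\), and it has multiplicity
  \(3j(m-j)\) on \(\bigwedge^2\Gamma\).  Hence the coinvariants satisfy
  \begin{equation}
    \label{eq:coinvariants}
    \dim_{\F_p}\bigl({\textstyle\bigwedge^2}\Gamma\bigr)_{\alpha_j}
    =3j(m-j).
  \end{equation}
  By Lemma~\ref{lem:structure}, the isotropy groups of~\(G_{p,m,j}\) are
  trivial, infinite cyclic, or isomorphic to a semidirect product
  \(\Gamma\rtimes\Z\) formed with~\(\alpha_j\).  In the last case, the
  torsion elements form the subgroup~\(\Gamma\), and the group acts on
  it through the powers of~\(\alpha_j\).  So the isotropy groups
  determine the number in~\eqref{eq:coinvariants}, hence~\(j\).
  Equivalent groupoids have the same isotropy groups up to isomorphism.
  Thus our groupoids are pairwise inequivalent.

  For the groupoid~\(G\) of a self-similar group~\(\Gamma\) with finite
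  alphabet, \cite[Theorem~A]{Miller-Steinberg} gives an exact sequence
  \[
  H_2(\Gamma)\xrightarrow{1-\Psi_2}H_2(\Gamma)\to H_2(G)\to
  H_1(\Gamma)\xrightarrow{1-\Psi_1}H_1(\Gamma).
  \]
  Here~\(\Psi_n\) is a sum over one letter~\(b\) from each
  \(\Gamma\)-orbit in the alphabet.  The summand for~\(b\) is the
  transfer to the stabiliser~\(\Gamma_b\), followed by the map induced
  by the homomorphism \(\Gamma_b\to\Gamma\), \(\gamma\mapsto\gamma|_b\),
  where \(\gamma(bx)=b\,\gamma|_b(x)\).  In our case, this homomorphism
  is~\(\alpha_j\) for \(b=\ast\) and trivial for \(b\in Y\).  So
  \(\Psi_n=H_n(\alpha_j)\) for \(n=1,2\).  Since \(H_1(\Gamma)=\Gamma\)
  and \(H_2(\Gamma)=\bigwedge^2\Gamma\), the group \(H_2(G_{p,m,j})\) is
  the space of coinvariants in~\eqref{eq:coinvariants}.
\end{proof}

\begin{remark}
  A finite self-similar group is contracting.  So the topological full
  groups of the groupoids~\(G_{p,m,j}\) are finitely presented
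  Röver--Nekrashevych groups~\cite{Nekrashevych:Presented}.  A minimal
  effective groupoid whose object space is a Cantor set is determined by
  its topological full group, even if it is
  non-Hausdorff~\cite{Nekrashevych:Simple}.  Hence arbitrarily many
  non-isomorphic groups of this kind may have the same Nekrashevych
  algebra with the same diagonal.
\end{remark}

\subsection{Infinite products}

For a set of primes~\(P\), let \(j_p\defeq1\) if \(p\in P\) and
\(j_p\defeq0\) otherwise.  Let~\(G_P\) be the restricted product of the
groupoids~\(G_{p,2,j_p}\) over all primes~\(p\), as in
Lemma~\ref{lem:product}.  Its object space is a Cantor set that does not
depend on~\(P\).

\begin{theorem}
  \label{the:continuum}
  The groupoids~\(G_P\) are minimal, effective, amenable and ample.
  Their reduced \(\Cst\)-algebras are simple and nuclear.  For any two
  sets of primes \(P\) and~\(P'\), there is an isomorphism
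  \(\Cred(G_P)\cong\Cred(G_{P'})\) that is the identity on the diagonal
  and maps \(A_\Q(G_P)\) onto \(A_\Q(G_{P'})\).  But \(G_P\)
  and~\(G_{P'}\) are inequivalent if \(P\neq P'\).
\end{theorem}

\begin{proof}
  Minimality and effectiveness pass to restricted products.  By
  Lemma~\ref{lem:product}, \(\Cred(G_P)\) is an infinite tensor product
  of simple, nuclear, unital \(\Cst\)-algebras.  So it is simple and
  nuclear, and~\(G_P\) is amenable.  The tensor product of the
  isomorphisms in Theorem~\ref{the:self-similar} has the required
  properties.

  An isotropy group~\(I\) of~\(G_P\) is a direct sum of isotropy
  groups~\(I_p\) of the factors.  The elements of~\(I\) whose order is a
  power of~\(p\) form a subgroup~\(T_p\), namely, the torsion subgroup
  of~\(I_p\).  By~\eqref{eq:coinvariants}, the coinvariants
  \((\bigwedge^2T_p)_I\) have dimension~\(3j_p\) if~\(T_p\) is
  non-trivial.  So \(p\in P\) if and only if
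  \((\bigwedge^2T_p)_I\neq0\) for some isotropy group~\(I\).  Thus the
  equivalence class of~\(G_P\) determines~\(P\).
\end{proof}

In Theorems \ref{the:self-similar} and~\ref{the:continuum}, the full and
reduced \(\Cst\)-algebras agree because the groupoids are amenable.  The
essential \(\Cst\)-algebra of \cite{Exel-Pitts,Kwasniewski-Meyer} is a
non-zero quotient of the reduced one.  So it is the same algebra again.

\section{Normalisers and limit subgroups}
\label{sec:normalisers}

Now let~\(G\) be any effective groupoid.  We are going to find out when
the germ of a normaliser belongs to~\(G\).  Fix \(x\in G^0\) and let
\(\Gamma\defeq G_x^x\).  This group is countable.  For each
\(\gamma\in\Gamma\), choose a bisection~\(U_\gamma\) that contains it.
For \(z\in G^0\), let
\[
S_z\defeq\{\gamma\in\Gamma\mid z\in s(U_\gamma),\
\beta_{U_\gamma}(z)=z\}.
\]
We call~\(z\) \emph{free} if~\(G_z^z\) is trivial.  The free points are
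dense by Lemma~\ref{lem:free_dense}.

\begin{definition}
  A \emph{limit subgroup} at~\(x\) is the limit of~\(S_{z_k}\) in
  \(\{0,1\}^\Gamma\) for some sequence of free points \(z_k\to x\).
  Let~\(\Lim_x\) be the set of all limit subgroups at~\(x\).
\end{definition}

Two choices for~\(U_\gamma\) agree near~\(\gamma\), and
\(\beta_{U_{\gamma_1}}\beta_{U_{\gamma_2}}=\beta_{U_{\gamma_1\gamma_2}}\)
near~\(x\).  So~\(\Lim_x\) consists of subgroups and does not depend on
our choices.  It is non-empty because \(\{0,1\}^\Gamma\) is compact and
metrisable, and it is closed by a diagonal argument.  If \(\gamma\neq1\),
then the open set of points moved by~\(\beta_{U_\gamma}\) has~\(x\) in
its closure because~\(G\) is effective.  So it contains a sequence of
free points that converges to~\(x\).  Hence
\begin{equation}
  \label{eq:trivial_intersection}
  \bigcap_{H\in\Lim_x}H=\{1\}.
\end{equation}

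Compressing the regular representation at~\(x\) to
\(\ell^2\Gamma\subseteq\ell^2G_x\) gives a linear contraction
\(\eta_x\colon\Cred(G)\to\Cred(\Gamma)\).  It maps \(f\in\Conv(G)\) to
\(f|_\Gamma\in\C[\Gamma]\).  For a subgroup \(H\subseteq\Gamma\),
let~\(\sigma_H\) be the representation of~\(\Gamma\) on
\(\ell^2(\Gamma/H)\).  It is defined on \(\C[\Gamma]\), and on all of
\(\Cred(\Gamma)\) if~\(\Gamma\) is amenable.

\begin{lemma}
  \label{lem:limit}
  Let \(a\in\Cred(G)\), and assume that~\(\Gamma\) is amenable or
  \(a\in\Conv(G)\).  Let \(z_k\to x\) be free points with
  \(S_{z_k}\to H\).  Then, for all \(\gamma\in\Gamma\),
  \[
  \lim_{k\to\infty}a(U_\gamma z_k)
  =\langle\delta_{\gamma H},\sigma_H(\eta_x(a))\delta_H\rangle.
  \]
\end{lemma}

\begin{proof}
  By linearity and continuity, we may assume \(a\in\Contc(W)\) for a
  bisection~\(W\).  Then the right hand side is \(a(w)\) if there is
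  \(w\in W\cap\gamma H\), and zero otherwise.

  Let \(w\in W\cap\gamma H\).  Then \(\gamma^{-1}w\in H\), so
  \(\beta_W(z_k)=\beta_{U_\gamma}(z_k)\) for almost all~\(k\).
  Since~\(z_k\) is free, \(U_\gamma z_k=Wz_k\) for these~\(k\).  These
  arrows converge to~\(w\) in~\(W\).  So \(a(U_\gamma z_k)\to a(w)\).

  Conversely, let \(a(U_\gamma z_k)\neq0\) for infinitely many~\(k\).
  Then a subsequence of these arrows converges to some~\(w\) in the
  compact support of~\(a\) in~\(W\).  We have \(s(w)=r(w)=x\), and
  \(\beta_W(z_k)=\beta_{U_\gamma}(z_k)\) along the subsequence.  Hence
  \(\gamma^{-1}w\in H\).  So if \(W\cap\gamma H\) is empty, then
  \(a(U_\gamma z_k)=0\) for almost all~\(k\).
\end{proof}

\begin{definition}
  Let~\(u\) be a unitary in \(\C[\Gamma]\), or in \(\Cst(\Gamma)\)
  if~\(\Gamma\) is amenable.  We call~\(u\) \emph{monomial} if, for each
  \(H\in\Lim_x\), there is \(\gamma\in\Gamma\) with
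  \(\sigma_H(u)\delta_H\in\T\cdot\delta_{\gamma H}\).  We call it
  \emph{standard} if the same~\(\gamma\) works for all \(H\in\Lim_x\).
  The point~\(x\) is \emph{rigid} if~\(\Gamma\) is amenable and all
  monomial unitaries in \(\Cst(\Gamma)\) are standard.
\end{definition}

\begin{proposition}
  \label{pro:normaliser}
  Let \(n\in\Cred(G)\) be a normaliser with \(n^*n(x)=1\) and
  \(\beta_n(x)=x\).  Assume that~\(\Gamma\) is amenable or
  \(n\in\Conv(G)\).  Then \(u\defeq\eta_x(n)\) is a monomial unitary.
  If it is standard, then the germ of~\(\beta_n\) at~\(x\) belongs
  to~\(G\).
\end{proposition}

\begin{proof}
  Equation~\eqref{eq:beta} for \(f=nn^*\) gives \(nn^*(x)=1\).  By
  Lemma~\ref{lem:support}, the restrictions of \(n\) and~\(n^*\)
  to~\(G_x\) are supported in~\(\Gamma\).  So \(\ell^2\Gamma\) is
  invariant under \(\lambda_x(n)\) and \(\lambda_x(n^*)\)
  by~\eqref{eq:regular}.  Hence \(u^*u=\eta_x(n^*n)=1\) and
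  \(uu^*=\eta_x(nn^*)=1\).

  Let \(z_k\to x\) be free points with \(S_{z_k}\to H\).  There is at
  most one arrow from~\(z_k\) to \(\beta_n(z_k)\).  So
  Lemma~\ref{lem:support} shows that
  \(\lvert n(U_\gamma z_k)\rvert^2\) is either~\(0\) or \(n^*n(z_k)\),
  and \(n^*n(z_k)\to1\).  By Lemma~\ref{lem:limit}, all coefficients of
  the unit vector \(\sigma_H(u)\delta_H\) have absolute value \(0\)
  or~\(1\).  Thus~\(u\) is monomial.

  Let \(\sigma_H(u)\delta_H\in\T\cdot\delta_{\gamma H}\) for all
  \(H\in\Lim_x\).  Assume that \(\beta_n\) and~\(\beta_{U_\gamma}\) have
  different germs at~\(x\).  The set where they differ is open.  So it
  contains free points \(z_k\to x\), and we may arrange that
  \(S_{z_k}\) converges.  Lemma~\ref{lem:limit} gives
  \(n(U_\gamma z_k)\neq0\) for large~\(k\).  Then
  \(\beta_n(z_k)=\beta_{U_\gamma}(z_k)\) by Lemma~\ref{lem:support},
  which is a contradiction.
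\end{proof}

A diagonal-preserving isomorphism \(\Phi\colon\Cred(G)\to\Cred(G')\)
induces a homeomorphism \(h\colon G^0\to(G')^0\), such that
\(\Phi(f)=f\circ h^{-1}\) for \(f\in\Cont_0(G^0)\).  We call~\(\Phi\)
\emph{spatial} if~\(h\) extends to an isomorphism of topological
groupoids \(G\cong G'\).

\begin{theorem}
  \label{the:reconstruction}
  Let \(G\) and~\(G'\) be effective groupoids in which all points are
  rigid.  Then any diagonal-preserving isomorphism
  \(\Phi\colon\Cred(G)\to\Cred(G')\) is spatial.
\end{theorem}

\begin{proof}
  Let~\(U\) be a bisection of~\(G\), let \(g\in U\), and let
  \(f\in\Contc(U)\) satisfy \(f(g)\neq0\).  Then \(n\defeq\Phi(f)\) is a
  normaliser with \(\beta_n=h\beta_Uh^{-1}\) near \(x\defeq h(s(g))\).
  By Lemma~\ref{lem:support}, there is an arrow \(g'\in G'\) from~\(x\)
  to \(\beta_n(x)\).  Choose a bisection \(W\ni g'\) and
  \(f'\in\Contc(W)\) with \(f'(g')=n^*n(x)^{-1/2}\).  Then
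  Proposition~\ref{pro:normaliser} applies to the normaliser
  \((f')^*n\).  Hence the germ of \(\beta_W^{-1}\beta_n\) at~\(x\)
  belongs to~\(G'\), and so does the germ of~\(\beta_n\).  Thus
  conjugation by~\(h\) maps germs in~\(G\) to germs in~\(G'\).  The
  converse follows by symmetry.  Since both groupoids are effective,
  this gives the desired isomorphism.
\end{proof}

\subsection{Examples of rigid points}

\begin{proposition}
  \label{pro:rigid}
  The point~\(x\) is rigid in each of the following cases:
  \begin{enumerate}
  \item\label{it:trivial} \(\Gamma\) is amenable and
    \(\{1\}\in\Lim_x\);
  \item\label{it:connected} \(\Gamma\) is abelian and \(\Gamma/H\) is
    torsion-free for all \(H\in\Lim_x\);
  \item\label{it:cyclic} \(\Gamma\) is locally cyclic.
  \end{enumerate}
\end{proposition}

The idea in~\ref{it:connected}, to recover a torsion-free abelian group
from the homotopy classes of unitaries in its \(\Cst\)-algebra, is the
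one used in~\cite{CRST}.

\begin{proof}
  Let~\(u\) be monomial.  In case~\ref{it:trivial}, \(u\) maps
  \(\delta_1\in\ell^2\Gamma\) to a multiple of some~\(\delta_\gamma\).
  Since~\(\delta_1\) is a separating vector, \(u\) is a multiple
  of~\(\gamma\).  So it is standard.

  In the other two cases, we view~\(u\) as a function
  \(\widehat\Gamma\to\T\) and normalise it so that \(u(1)=1\).  The
  Fourier transform identifies \(\ell^2(\Gamma/H)\) with
  \(L^2(H^\perp)\).  So \(\sigma_H(u)\delta_H\in\T\cdot\delta_{\gamma H}\)
  if and only if \(u=\gamma\) on~\(H^\perp\).  Thus there are
  \(\gamma_H\in\Gamma\) with \(u=\gamma_H\) on~\(H^\perp\), and we need
  one element that works for all~\(H\).

  In case~\ref{it:connected}, \(\Gamma\) is torsion-free
  by~\eqref{eq:trivial_intersection}.  So~\(\widehat\Gamma\) is an
  inverse limit of tori, and~\(u\) is uniformly close to a unitary that
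  factors through one of them.  Hence \(u=\gamma\cdot\exp(\mathrm ib)\)
  for some \(\gamma\in\Gamma\) and a continuous function
  \(b\colon\widehat\Gamma\to\R\) with \(b(1)=0\).  The
  group~\(H^\perp\) is connected, and \(\exp(\mathrm ib)\) is a
  character on it.  So \(b|_{H^\perp}\) is a continuous homomorphism
  from a compact group to~\(\R\), and it vanishes.  Thus \(u=\gamma\)
  on~\(H^\perp\).

  In case~\ref{it:cyclic}, \(\Gamma\) is either torsion-free or a
  torsion group.  Let it be torsion-free.  If \(\{1\}\notin\Lim_x\),
  then compactness gives finitely many non-trivial elements such that
  each \(H\in\Lim_x\) contains one of them.  These have a non-trivial
  common power, which contradicts~\eqref{eq:trivial_intersection}.  So
  case~\ref{it:trivial} applies.

  Finally, let~\(\Gamma\) be a locally cyclic torsion group with primary
  components~\(\Gamma_p\), so that
  \(\widehat\Gamma=\prod_p\widehat\Gamma_p\).  Each~\(\Gamma_p\) has at
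  most one subgroup of order~\(p\).  So~\eqref{eq:trivial_intersection}
  gives \(H_p\in\Lim_x\) with \(H_p\cap\Gamma_p=\{1\}\).  Then
  \(\widehat\Gamma_p\subseteq H_p^\perp\), and \(u=\gamma_p\)
  on~\(\widehat\Gamma_p\) for some \(\gamma_p\in\Gamma_p\).
  Since~\(u\) is continuous, \(\lvert u-1\rvert<1\)
  on~\(\widehat\Gamma_p\) for almost all~\(p\).  This forces
  \(\gamma_p=1\) for these~\(p\).  Let \(\gamma\defeq\prod_p\gamma_p\).
  For \(H\in\Lim_x\), the group~\(H^\perp\) is the product of the groups
  \(H^\perp\cap\widehat\Gamma_p\).  The characters \(\gamma\)
  and~\(\gamma_H\) agree on each factor, hence on~\(H^\perp\).
\end{proof}

\begin{example}
  The groupoid of germs of Thompson's group~\(T\) on the circle is
  non-Hausdorff.  At a dyadic point, the isotropy group is~\(\Z^2\),
  given by the two one-sided slopes, and the limit subgroups are the two
  coordinate axes.  All other isotropy groups are cyclic.  So all points
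  are rigid.
\end{example}

\subsection{Steinberg algebras}

Let \(R\subseteq\C\) be a subring that is closed under conjugation.  A
diagonal-preserving isomorphism of Steinberg algebras over~\(R\) induces
a homeomorphism of object spaces by Stone duality.  So it makes sense to
call it spatial.

\begin{theorem}
  \label{the:Steinberg}
  Let \(G\) and~\(G'\) be effective ample groupoids.  Assume that
  \(R=\Z\), or that all isotropy groups of \(G\) and~\(G'\) are
  torsion-free and abelian.  Then any diagonal-preserving \(R\)-linear
  \(^*\)-isomorphism \(\Phi\colon A_R(G)\to A_R(G')\) is spatial.
\end{theorem}

\begin{proof}
  We follow the proof of Theorem~\ref{the:reconstruction} with compact
  bisections \(U\) and~\(W\) and with \(f=1_U\), \(f'=1_W\).  The
  element \(n=\Phi(1_U)\) is a partial isometry.  It is a normaliser in
  \(\Cred(G')\) with \(\beta_n=h\beta_Uh^{-1}\) because it acts in this
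  way on characteristic functions of compact open subsets.  Now
  \(\eta_x(1_W^*n)\) is a unitary in \(R[\Gamma]\).  It is a scalar
  multiple of a group element.  For \(R=\Z\), this is because the
  squares of its coefficients add up to~\(1\).  In the other case, it is
  because all units in the group algebra of an ordered group over a
  domain are of this form.  So this unitary is standard, and
  Proposition~\ref{pro:normaliser} applies.
\end{proof}

In particular, we cannot replace \(\Z[1/p]\) by~\(\Z\) in
Theorem~\ref{the:self-similar}.

\section{Torsion-free isotropy is not enough}
\label{sec:torsion-free}

The counterexamples in Section~\ref{sec:same_algebra} rely on finite
groups.  Now we use plain spinal data to get rid of the torsion.  For
such a datum, the points outside~\(O\) are free, and the points in~\(O\)
have isotropy group~\(\Gamma\).  If \(z=\ast^{n-1}yx\in Z_n\),
then~\(S_z\) is the stabiliser of \(y\in Y_n\).  So the limit subgroups
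at~\(o\) are the limits of such stabilisers for \(n\to\infty\).

\begin{theorem}
  \label{the:Z2}
  There are minimal, effective, ample groupoids \(G_1\) and~\(G_2\), all
  of whose isotropy groups are trivial or isomorphic to~\(\Z^2\), with
  the following properties.  There is a diagonal-preserving isomorphism
  \(\Cred(G_1)\cong\Cred(G_2)\).  But \(G_1\) and~\(G_2\) are not
  isomorphic, and there is no diagonal-preserving \(^*\)-isomorphism
  \(A_\C(G_1)\cong A_\C(G_2)\).
\end{theorem}

\begin{proof}
  Let \(Y_n\defeq\Z/n\) for \(n\equiv0,1\bmod3\) and \(Y_n\defeq\Z/5\)
  for \(n\equiv2\bmod3\).  For \(k=1,2\), let \((a,b)\in\Z^2\) act
  on~\(Y_n\) by adding \(a\), \(b\) or \(a+kb\) for \(n\equiv0\), \(1\)
  or~\(2\), respectively.  Let~\(G_k\) be the groupoid of this plain
  spinal datum, and let~\(\pi_n^{(k)}\) be its permutation
  representations.

  Identify \(\Cst(\Z^2)=\Cont(\T^2)\).  In the Fourier basis of
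  \(\ell^2Y_n\), each~\(\pi_n^{(k)}\) is a direct sum of point
  evaluations.  For \(n\equiv0,1\), the points lie on the two coordinate
  circles and do not depend on~\(k\).  For \(n\equiv2\), the \(l\)th
  basis vector belongs to the point \((\omega^l,\omega^{kl})\), where
  \(\omega\defeq\exp(2\pi\mathrm i/5)\).  The complement of the
  coordinate circles is an open square.  Its compactly supported
  homeomorphisms act transitively on quadruples of distinct points.  So
  there is a homeomorphism~\(\psi\) of~\(\T^2\) that fixes the
  coordinate circles pointwise and satisfies
  \(\psi(\omega^l,\omega^{2l})=(\omega^l,\omega^l)\) for
  \(l=1,\dotsc,4\).  Then \(\theta(f)\defeq f\circ\psi\) satisfies
  \(\pi_n^{(2)}\circ\theta=\pi_n^{(1)}\) for all~\(n\).
  Theorem~\ref{the:exchange} gives the isomorphism of
  \(\Cst\)-algebras.

  The limit subgroups of~\(G_k\) at~\(o\) are \(0\times\Z\),
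  \(\Z\times0\) and
  \[
  H_k\defeq\{(a,b)\mid a+kb\equiv0\bmod5\}.
  \]
  An isomorphism \(G_1\cong G_2\) maps~\(o\) into the orbit of~\(o\).
  So it gives an automorphism of~\(\Z^2\) that permutes the two axes and
  maps \(H_1\) to~\(H_2\).  Such an automorphism can only change signs
  and swap the coordinates.  Hence the image of~\(H_1\) contains
  \((1,1)\) or \((1,-1)\), and neither lies in~\(H_2\).  So
  \(G_1\not\cong G_2\).  The last claim now follows from
  Theorem~\ref{the:Steinberg}.
\end{proof}

\begin{theorem}
  \label{the:sharp}
  The following are equivalent for a countable abelian
  group~\(\Gamma\):
  \begin{enumerate}
  \item\label{it:lc} \(\Gamma\) is locally cyclic;
  \item\label{it:spatial} if \(G\) and~\(G'\) are effective groupoids
    whose isotropy groups all embed into~\(\Gamma\), then any
    diagonal-preserving isomorphism \(\Cred(G)\to\Cred(G')\) is spatial.
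  \end{enumerate}
\end{theorem}

\begin{proof}
  Proposition~\ref{pro:rigid} and Theorem~\ref{the:reconstruction} show
  that \ref{it:lc} implies~\ref{it:spatial}.

  Assume that~\(\Gamma\) is not locally cyclic.  Then there is a
  prime~\(p\) such that~\(\Gamma\) contains a subgroup
  \(\Gamma_0=C_1\times C_2\), where each~\(C_i\) is \(\Z\) or~\(\Z/p\).
  For \(n\equiv0\), \(1\) or \(2\bmod3\), let~\(Y_n\) be
  \(C_1/n!\,C_1\), \(C_2/n!\,C_2\) or~\(\Z/p\), respectively, and let
  \((a,b)\in\Gamma_0\) act by adding \(a\), \(b\) or \(a+b\).  Let~\(G\)
  be the groupoid of this plain spinal datum.  Its isotropy groups embed
  into~\(\Gamma\).

  View~\(\widehat\Gamma_0\) as a subgroup of~\(\T^2\) and let
  \(\omega\defeq\exp(2\pi\mathrm i/p)\).  Choose a continuous function
  \(f\colon\widehat\Gamma_0\to\R\) that vanishes on both coordinate axes
  and has \(f(\omega^l,\omega^l)=2\pi l/p\) for \(0\le l<p\).  Let
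  \(u\defeq\exp(\mathrm if)\in\Cst(\Gamma_0)\).  Then \(\pi_n(u)=1\) for
  \(n\equiv0,1\), and \(\pi_n(u)\) is the translation by~\(1\) for
  \(n\equiv2\).  Let~\(h\) be the homeomorphism of~\(X\) that
  fixes~\(o\) and acts on~\(Z_n\) by applying the permutation
  \(\pi_n(u)\) to the \(n\)th letter.  A locally constant function~\(d\)
  on~\(X\) is a constant plus a function supported in finitely
  many~\(Z_n\).  So~\eqref{eq:shell} gives
  \(\iota(u)d\,\iota(u)^*=d\circ h^{-1}\).  Thus conjugation
  by~\(\iota(u)\) is a diagonal-preserving automorphism of \(\Cred(G)\)
  that induces~\(h\).

  Assume that it is spatial.  Choose \(k\in K_o\) with \(r(k)\neq o\).
  The germ \(hkh^{-1}\) belongs to~\(G\), and so does the germ of~\(h\)
  at~\(r(k)\).  Hence the germ of~\(h\) at~\(o\) is given by some
  \(\gamma\in\Gamma_0\).  This element acts trivially on~\(Y_n\) for all
  large \(n\equiv0,1\).  So it is trivial.  But~\(h\) is not the
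  identity near~\(o\).  Thus~\ref{it:spatial} fails.
\end{proof}

\section{An example with three letters}
\label{sec:example}

Let \(\Gamma=\F_8\), and let \(\zeta\in\F_8\) satisfy
\(\zeta^3=\zeta+1\).  Let \(\alpha\) and~\(\alpha'\) be multiplication
by \(\zeta\) and~\(\zeta^{-1}\).  The linear functionals on~\(\Gamma\)
are the maps \(\gamma\mapsto\Tr(c\gamma)\) for \(c\in\F_8\).  The
inversion \(c\mapsto c^{-1}\), extended by \(0\mapsto0\),
satisfies~\eqref{eq:phi}.  We may take \(L=1\) and \(f_1=\Tr\).  So
Lemma~\ref{lem:linear} gives two groupoids \(G\) and~\(G'\) on
\(X=\{\ast,0,1\}^{\mathbb N}\) with the same algebra and diagonal.

They are easy to describe.  A word \(v\in\F_2^7\) defines a
homeomorphism of~\(X\) that looks for the first letter other
than~\(\ast\) and adds~\(v_n\) to it if its position is~\(n\)
modulo~\(7\).  The groupoid~\(G\) is generated by the prefix
replacements and the cyclic shifts of \(1001011\).  For~\(G'\), we use
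the cyclic shifts of \(1110100\) instead.  Together with the zero word,
these form the two cyclic simplex codes \(C\) and~\(C'\) of
length~\(7\).  If~\(d\) denotes the Hamming distance,
then~\eqref{eq:theta} becomes
\[
\theta([v])=\sum_{w\in C'}\Bigl(1-\frac{d(v,w)}4\Bigr)[w]
\qquad\text{for }v\in C.
\]
For instance,
\[
\theta([1001011])
=\tfrac12\bigl([1001110]+[1010011]+[1101001]-[1110100]\bigr).
\]
Each element of~\(C\) thus becomes a normaliser in \(\Cred(G')\), and
vice versa.

The two groupoids have isomorphic isotropy groups because
\(\alpha'=\alpha^{-1}\).  Nevertheless, they are not isomorphic.  An
isomorphism would map~\(o\) into~\(O\), the set of points whose isotropy
group has torsion.  So we would get a germ of a homeomorphism at~\(o\)
that conjugates \(G_o^o\) onto \((G')_o^o\).  It maps the torsion
subgroup~\(\Gamma\) onto itself and~\(t\) to \(t^{\pm1}\gamma\) for
some \(\gamma\in\Gamma\).  The point~\(o\) is attracting for~\(t\).  It
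is not attracting for \(t^{-1}\gamma\) because this germ maps \(Z_n\)
into~\(Z_{n-1}\).  So~\(t\) goes to~\(t\gamma\), and \(\alpha\)
and~\(\alpha'\) are conjugate as linear maps.  This is impossible
because their characteristic polynomials are \(x^3+x+1\) and
\(x^3+x^2+1\).

\appendix
\section{Étale groupoids and their algebras}
\label{sec:preliminaries}

Let~\(G\) be a groupoid as in the introduction, with range and source
maps \(r\) and~\(s\).  We write \(G_x\defeq s^{-1}(x)\), and~\(G_x^x\)
for the isotropy group at~\(x\).  Bisections are open by convention.  If
\(U\) is a bisection and \(z\in s(U)\), then~\(Uz\) is the arrow
in~\(U\) with source~\(z\), and \(\beta_U(z)\defeq r(Uz)\).  The
groupoid is \emph{effective} if each arrow~\(g\) is determined by the
germ of~\(\beta_U\) at~\(s(g)\), where \(g\in U\).  Then we
identify~\(G\) with the groupoid of these germs.  It is \emph{ample}
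if~\(G^0\) is totally disconnected.

\begin{lemma}
  \label{lem:free_dense}
  If~\(G\) is effective, then the points with trivial isotropy group are
  dense.
\end{lemma}

\begin{proof}
  Cover~\(G\) by countably many bisections~\(U\).  A point with
  non-trivial isotropy group is a fixed point of some~\(\beta_U\) that
  is not in the interior of the fixed point set.  Such points form a
  meagre set.  So Baire's Theorem applies.
\end{proof}

Let \(\Conv(G)\) be the linear span of the spaces \(\Contc(U)\) for all
bisections~\(U\), where functions are extended by zero.  This is a
\(^*\)-algebra under convolution.  Its regular
representation~\(\lambda_x\) on \(\ell^2G_x\) is given by
\begin{equation}
  \label{eq:regular}
  \lambda_x(a)\delta_k=\sum_{g\in G_{r(k)}}a(g)\delta_{gk}.
\end{equation}
Points in the same orbit give unitarily equivalent representations.  The
reduced \(\Cst\)-algebra \(\Cred(G)\) is the completion in the norm
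\(\sup_x\lVert\lambda_x(a)\rVert\).  Any \(a\in\Cred(G)\) defines a
function on~\(G\) by
\(a(g)\defeq\langle\delta_g,\lambda_{s(g)}(a)\delta_{s(g)}\rangle\).
This satisfies \(\lvert a(g)\rvert\le\lVert a\rVert\),
and~\eqref{eq:regular} remains true.

We use the following result from~\cite{BGHL}: if~\(G\) is
\(\sigma\)-compact and \(\Cred(G)\) is nuclear, then~\(G\) is
topologically amenable and \(\Cst(G)=\Cred(G)\).

If~\(G\) is ample and \(R\subseteq\C\) is a subring, then the
\emph{Steinberg algebra} \(A_R(G)\) is the \(R\)-linear span of the
characteristic functions of compact bisections.  Its diagonal is spanned
by the characteristic functions of compact open subsets of~\(G^0\).  The
algebra \(A_\C(G)\) is dense in \(\Cred(G)\).  If a family of compact
bisections covers~\(G\), then any compact bisection is a finite disjoint
union of restrictions of members of this family.  So these restrictions
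already span \(A_R(G)\).

A \emph{normaliser} is an element \(n\in\Cred(G)\) such that
\(n^*fn\) and \(nfn^*\) belong to \(\Cont_0(G^0)\) for all
\(f\in\Cont_0(G^0)\).  Then \(n^*n,nn^*\in\Cont_0(G^0)\), and there is a
unique homeomorphism~\(\beta_n\) from \(\{n^*n>0\}\) onto \(\{nn^*>0\}\)
with
\begin{equation}
  \label{eq:beta}
  (n^*fn)(x)=f(\beta_n(x))\cdot n^*n(x)
  \qquad\text{for all }f\in\Cont_0(G^0).
\end{equation}
We have \(\beta_{n_1n_2}=\beta_{n_1}\beta_{n_2}\) and
\(\beta_{n^*}=\beta_n^{-1}\).  These facts only need a commutative
subalgebra that contains an approximate unit (see
\cite{Kumjian,Renault}).  Any \(f\in\Contc(U)\) for a bisection~\(U\) is
a normaliser, and~\(\beta_f\) is a restriction of~\(\beta_U\).

\begin{lemma}
  \label{lem:support}
  Let~\(n\) be a normaliser and \(x\in G^0\).  Then
  \(\sum_{g\in G_x}\lvert n(g)\rvert^2=n^*n(x)\).  If \(g\in G_x\) and
  \(n(g)\neq0\), then \(r(g)=\beta_n(x)\).
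\end{lemma}

\begin{proof}
  The first claim is the computation of
  \(\lVert\lambda_x(n)\delta_x\rVert^2\).  If \(n^*n(x)>0\), then
  computing \(\lVert\lambda_x(fn)\delta_x\rVert^2\)
  with~\eqref{eq:beta} gives
  \[
  \sum_{g\in G_x}\lvert f(r(g))\rvert^2\lvert n(g)\rvert^2
  =\lvert f(\beta_n(x))\rvert^2\cdot n^*n(x)
  \]
  for all \(f\in\Cont_0(G^0)\).  This implies the second claim.
\end{proof}

Let \(G_1,G_2,\dotsc\) be ample groupoids with compact object spaces.
Their \emph{restricted product} consists of all sequences of
arrows~\((g_i)\) such that almost all~\(g_i\) are units.  Its topology
is such that the groupoids
\(G_1\times\dotsb\times G_N\times\prod_{i>N}G_i^0\) are open
subgroupoids.

\begin{lemma}
  \label{lem:product}
  The reduced \(\Cst\)-algebra, the rational Steinberg algebra and the
  diagonal of the restricted product are the infinite tensor products of
  the corresponding algebras of the factors, with the minimal tensor
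  product for the \(\Cst\)-algebras.
\end{lemma}

\begin{proof}
  The algebraic tensor product of the Steinberg algebras embeds into the
  functions on the restricted product.  Its image is the Steinberg
  algebra because products of compact bisections cover the restricted
  product and their restrictions are finite disjoint unions of such
  products.  The regular representation at \(x=(x_i)\) maps
  \(f_1\otimes\dotsb\otimes f_N\otimes1\) to
  \(\lambda_{x_1}(f_1)\otimes\dotsb\otimes\lambda_{x_N}(f_N)\otimes1\).
  So the reduced norm is the minimal tensor norm.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABHS}
P.~Ara, J.~Bosa, R.~Hazrat, and A.~Sims,
\emph{Reconstruction of graded groupoids from graded Steinberg algebras},
Forum Math. \textbf{29} (2017), 1023--1037.

\bibitem{Bice-Clark}
T.~Bice and L.~O. Clark,
\emph{Reconstructing étale groupoids from semigroups},
arXiv:2002.02108.

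\bibitem{BGHL}
K.~A. Brix, J.~Gonzales, J.~B. Hume, and X.~Li,
\emph{On Hausdorff covers for non-Hausdorff groupoids},
arXiv:2503.23203.

\bibitem{CRST}
T.~M. Carlsen, E.~Ruiz, A.~Sims, and M.~Tomforde,
\emph{Reconstruction of groupoids and \(\Cst\)-rigidity of dynamical
  systems},
Adv. Math. \textbf{390} (2021), 107923.

\bibitem{Cuntz-Krieger}
J.~Cuntz and W.~Krieger,
\emph{A class of \(\Cst\)-algebras and topological Markov chains},
Invent. Math. \textbf{56} (1980), 251--268.

\bibitem{Exel}
R.~Exel,
\emph{Non-Hausdorff étale groupoids},
Proc. Amer. Math. Soc. \textbf{139} (2011), 897--907.

\bibitem{Exel-Pitts}
R.~Exel and D.~R. Pitts,
\emph{Characterizing groupoid \(\Cst\)-algebras of non-Hausdorff étale
  groupoids},
Lecture Notes in Math., vol.~2306, Springer, 2022.

\bibitem{Hume}
J.~B. Hume,
\emph{Characterization of zero singular ideal in étale groupoid
  \(\Cst\)-algebras via compressible maps},
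preprint, 2025.

\bibitem{Kumjian}
A.~Kumjian,
\emph{On \(\Cst\)-diagonals},
Canad. J. Math. \textbf{38} (1986), 969--1008.

\bibitem{Kwasniewski-Meyer}
B.~K. Kwaśniewski and R.~Meyer,
\emph{Essential crossed products for inverse semigroup actions:
  simplicity and pure infiniteness},
Doc. Math. \textbf{26} (2021), 271--335.

\bibitem{Matsumoto-Matui}
K.~Matsumoto and H.~Matui,
\emph{Continuous orbit equivalence of topological Markov shifts and
  Cuntz--Krieger algebras},
Kyoto J. Math. \textbf{54} (2014), 863--877.

\bibitem{Miller-Steinberg}
A.~Miller and B.~Steinberg,
\emph{Homology and K-theory for self-similar actions of groups and
  groupoids},
arXiv:2409.02359.

\bibitem{Nekrashevych:Cstar}
V.~Nekrashevych,
\emph{\(\Cst\)-algebras and self-similar groups},
J. Reine Angew. Math. \textbf{630} (2009), 59--123.

\bibitem{Nekrashevych:Presented}
V.~Nekrashevych,
\emph{Finitely presented groups associated with expanding maps},
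Geometric and cohomological group theory, London Math. Soc. Lecture Note
Ser., vol.~444, Cambridge Univ. Press, 2018, pp.~115--171.

\bibitem{Nekrashevych:Simple}
V.~Nekrashevych,
\emph{Simple groups of dynamical origin},
Ergodic Theory Dynam. Systems \textbf{39} (2019), 707--732.

\bibitem{Renault}
J.~Renault,
\emph{Cartan subalgebras in \(\Cst\)-algebras},
Irish Math. Soc. Bull. \textbf{61} (2008), 29--63.

\bibitem{Steinberg}
B.~Steinberg,
\emph{Diagonal-preserving isomorphisms of étale groupoid algebras},
J. Algebra \textbf{518} (2019), 412--439; arXiv:1711.01903.

\bibitem{Steinberg-Szakacs}
B.~Steinberg and N.~Szakács,
\emph{On the simplicity of Nekrashevych algebras of contracting
  self-similar groups},
Math. Ann. \textbf{386} (2023), 1391--1428.

\bibitem{Sunic}
Z.~Šunić,
\emph{Hausdorff dimension in a family of self-similar groups},
Geom. Dedicata \textbf{124} (2007), 213--236.

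\bibitem{Timmermann}
T.~Timmermann,
\emph{The Fell compactification and non-Hausdorff groupoids},
Math. Z. \textbf{269} (2011), 1105--1111.

\end{thebibliography}

\end{document}
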